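\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[All powers of Hamiltonian cycles]{Thresholds for all powers of Hamiltonian cycles in randomly augmented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many random edges must be added to an $n$-vertex graph of minimum degree at least $(\frac k{k+1}+\eps)n$ to create the $m$-th power of a Hamiltonian cycle. For all $m>k\ge1$ we prove that there is a threshold or an over-threshold, and that it equals $n^{-1/\mu}$, where $\mu$ is defined by a colouring problem for powers of paths. We give an explicit formula for $\mu$. It holds for every $m$ if $k\le2$, and for every $m$ outside an interval contained in $(4k^3,8k^3)$ if $k\ge3$. At both endpoints of this interval the formula is false.
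\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. The \emph{$m$-th power} of a graph is obtained by making any two vertices at distance at most $m$ adjacent. We call the $m$-th powers of paths and cycles \emph{$m$-paths} and \emph{$m$-cycles}, and we write $\cC_n^m$ for the class of $n$-vertex graphs with a spanning $m$-cycle.

Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} proved that, for large $n$, minimum degree $\frac k{k+1}n$ forces a spanning $k$-cycle. Following Bohman, Frieze, and Martin~\cite{BFM}, one can add random edges and hope for a higher power. Dudek, Reiher, Ruci\'nski, and Schacht~\cite{DRRS} showed that if the minimum degree is at least $(\frac k{k+1}+\eps)n$, then $O(n)$ random edges raise the power to $k+1$. This was improved to $2k+1$ by Nenadov and Truji\'c~\cite{NT} and by Antoniuk, Dudek, Reiher, Ruci\'nski, and Schacht~\cite{ADRRS}. For higher powers two kinds of threshold occur, introduced in~\cite{ADRRS} and~\cite{ADR1}, respectively.

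\begin{dfn}\label{def:thr}
Fix integers $m>k\ge1$. A sequence $p=p(n)$ is \emph{$\eps$-sufficient} if
\[
\min_G\PP\big(G\cup G(n,p)\in\cC_n^m\big)
\]
tends to $1$, and \emph{$\eps$-insufficient} if it tends to $0$. Here $G$ ranges over the $n$-vertex graphs with $\delta(G)\ge(\frac k{k+1}+\eps)n$.

(a) A sequence $d(n)$ is a \emph{$(k,m)$-Dirac threshold}, denoted by $d_{k,m}(n)$, if for every $\eps>0$ some constant multiple of $d(n)$ is $\eps$-sufficient, and for some $\eps,c>0$ the sequence $cd(n)$ is $\eps$-insufficient.

(b) It is a \emph{$(k,m)$-Dirac over-threshold}, denoted by $\bar d_{k,m}(n)$, if for every $\eps>0$ there is $\sigma>0$ such that $d(n)n^{-\sigma}$ is $\eps$-sufficient, and for every $\sigma>0$ there is $\eps>0$ such that $d(n)n^{-\sigma}$ is $\eps$-insufficient.
\end{dfn}

The main theorem of~\cite{ADRRS} says that a constant multiple of $n^{-2/\ell}$ is $\eps$-sufficient whenever $m=k\ell+r$ and $\ell\ge r(r+1)$. For each $k$ it was shown there to be tight for finitely many $m$. Antoniuk, Dudek, and Ruci\'nski~\cite{ADR1} then settled the case $k=1$. The strongest previous results for $k\ge2$ are due to the same authors~\cite{ADR2}. Let
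\begin{equation}\label{eq:f}
f(x)=\frac1x\left(\binom x2+\binom{m-kx+1}2\right),
\end{equation}
let $\lambda=\sqrt{m(m+1)/(k^2+1)}$ be the positive real minimiser of $f$, and let $\ell$ be its positive integer minimiser. They proved for large $m$ that the over-threshold, if it exists, lies between $n^{-1/f(\lambda)}$ and $n^{-1/f(\ell)}$. These bounds meet only when $\lambda$ is an integer, which leads to a Pell equation. They also dealt with $k\in\{2,3\}$ and $m\le20$, leaving $(k,m)=(2,19)$ open.

Our first result covers all pairs $(k,m)$. For a graph $F$ let $d^*(F)$ be the maximum of $e_{F'}/(v_{F'}-1)$ over the subgraphs $F'\subseteq F$ with at least two vertices. A \emph{colouring} is a map $\chi\colon[N]\to[k+1]$. Its \emph{monochromatic graph} $F_\chi$ has vertex set $[N]$, with $x$ and $y$ adjacent if $0<|x-y|\le m$ and $\chi(x)=\chi(y)$. For $N\ge k+2$ put
\[
\mu_N=\min_{\chi\colon[N]\to[k+1]}d^*(F_\chi),\qquad\text{and let}\qquad \mu_{k,m}=\lim_{N\to\infty}\mu_N .
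\]
The limit exists, because $\mu_N$ is non-decreasing and $1\le\mu_N\le m$.

\begin{theorem}\label{thm:main}
Let $m>k\ge1$.

{\rm(a)} For every $\eps>0$ there are $N$ and $C$ such that $Cn^{-1/\mu_N}$ is $\eps$-sufficient.

{\rm(b)} For every $N\ge k+2$ there are $\eps,c>0$ such that $cn^{-1/\mu_N}$ is $\eps$-insufficient.

\noindent Consequently, $n^{-1/\mu_{k,m}}$ is a $(k,m)$-Dirac threshold if the sequence $(\mu_N)$ is eventually constant, and a $(k,m)$-Dirac over-threshold otherwise.
\end{theorem}

The last sentence follows at once from (a), (b), and Definition~\ref{def:thr}. To evaluate $\mu_{k,m}$, define for integers $k\le s\le m$
\[
g(s)=\frac1s\left(\sum_{i=0}^{s-1}\Big\lfloor\frac ik\Big\rfloor+k\binom{m-s+1}2\right),
\]
and let
\begin{equation}\label{eq:gamma}
\gamma_{k,m}=\min_{k<s\le m}\max\Big\{g(s),\ \frac12\Big\lceil\frac sk\Big\rceil\Big\}.
\end{equation}
We also need the numbers
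\[
m_-(k)=4k^3+4k^2+5k+1\qquad\text{and}\qquad m_+(k)=8k^3-2k^2+6k-3.
\]

\begin{theorem}\label{thm:formula}
For all $m>k\ge1$ we have $\gamma_{k,m}\le\mu_{k,m}<\gamma_{k,m}+\frac12$. If $k\le2$, or $m<m_-(k)$, or $m>m_+(k)$, then
\[
\mu_{k,m}=\gamma_{k,m}.
\]
In these cases $n^{-1/\gamma_{k,m}}$ is an over-threshold if some $s$ attaining the minimum in~\eqref{eq:gamma} satisfies $g(s)>\frac12\lceil s/k\rceil$, and it is a threshold otherwise.
\end{theorem}

For each $k$, then, the answer is explicit for all but finitely many $m$, and for $k=2$ it is explicit for all $m$.

\begin{cor}\label{cor:main}
{\rm(i)} If $m\ge m_+(k)+2$, then $\bar d_{k,m}(n)=n^{-1/\min\{g(s)\,:\,k<s\le m\}}$.

{\rm(ii)} We have $\bar d_{2,19}(n)=n^{-4/17}$ and $\bar d_{2,59}(n)=n^{-53/718}$.
\end{cor}

Note that $g(k\ell)=f(\ell)$. The values of $s$ not divisible by $k$ correspond to a variant of the braid graphs of~\cite{ADRRS} in which cliques of two sizes are mixed. This variant is often better: for every $k\ge2$ and a positive proportion of all $m$, neither of the two bounds in~\cite{ADR2} is tight (see Section~\ref{sec:rem}).

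One might expect that $\mu_{k,m}=\gamma_{k,m}$ always. This is false, and the interval excluded in Theorem~\ref{thm:formula} cannot be shortened at either end.

\begin{theorem}\label{thm:fail}
If $k\ge3$ and $m\in\{m_-(k),m_+(k)\}$, then $\mu_{k,m}>\gamma_{k,m}$.
\end{theorem}

Inside this interval Theorem~\ref{thm:main} still characterises the threshold, but we have no closed formula for it. Throughout the paper $m>k\ge1$ are fixed and $q=k+1$.

\section{Random graphs}

We need two standard statements about $G(n,p)$. As usual, \emph{a.a.s.} means with probability tending to $1$ as $n\to\infty$.

\begin{fact}\label{fact:heavy}
Let $N\ge2$, $\nu\ge1$, and $\eta>0$. Call a graph $F$ \emph{heavy} if $2\le v_F\le N$ and $e_F\ge\nu(v_F-1)$. There is $c>0$ such that for $p\le cn^{-1/\nu}$ a.a.s.\ $G(n,p)$ does not contain $\eta n$ vertex-disjoint heavy subgraphs.
\end{fact}

\begin{proof}
For $c\le1$ the expected number of heavy subgraphs is at most $Acn$, where $A=N2^{N^2}$. Vertex-disjoint subgraphs appear independently. Hence $t=\lceil\eta n\rceil$ of them appear with probability at most $(Acn)^t/t!\le(eAc/\eta)^t$, which is $o(1)$ for small $c$.
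\end{proof}

The second statement is a form of \cite[Theorem~2.2]{ADRRS}.

\begin{lemma}\label{lem:janson}
Let $F$ be a graph with $d^*(F)\le\nu$, and let $\tau,A>0$. There is $C$ such that the following holds for $p\ge Cn^{-1/\nu}$ and every family $\cF$ of at least $\tau n^{v_F}$ injections $V(F)\to[n]$. With probability at least $1-e^{-An}$, some member of $\cF$ maps all edges of $F$ to edges of $G(n,p)$.
\end{lemma}

\begin{proof}
We may assume that $e_F>0$ and $C\ge1$. The number $X$ of such members satisfies $\EE X\ge\tau n^{v_F}p^{e_F}$. Suppose that two images of $F$ share $e'\ge1$ edges, and that these edges span $v'$ vertices. Then $e'\le\nu(v'-1)$, so $n^{v'}p^{e'}\ge Cn$. There are $O_F(n^{2v_F-v'})$ such pairs of injections. Thus the quantity $\bar\Delta$ in Janson's inequality \cite[Theorem~2.14]{JLR} is $O_F(n^{2v_F}p^{2e_F}/(Cn))$, and
\[
\PP(X=0)\le\exp\big(-(\EE X)^2/(2\bar\Delta)\big)\le\exp\big(-\Omega_F(\tau^2Cn)\big).\qedhere
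\]
\end{proof}

By the union bound, for large $C$ the conclusion holds a.a.s.\ for $2^{O(n)}$ prescribed families simultaneously. This is how we always apply the lemma.

\section{Lower bounds}

The first proof uses the usual nearly $q$-partite host graph, as in~\cite{DRRS,ADRRS,ADR1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G$ consist of a balanced complete $q$-partite graph and a set $T$ of $\lfloor n/(4N)\rfloor$ further vertices that are adjacent to all other vertices. For $\eps=1/(8qN)$ and large $n$ we have $\delta(G)\ge(\frac kq+\eps)n$.

A spanning $m$-cycle in $G\cup G(n,p)$ has at least $n/(2N)$ disjoint segments of $N$ consecutive vertices that avoid $T$. The $q$-partition colours each of them, and all monochromatic edges must come from $G(n,p)$. So each of these segments contains a subgraph of $G(n,p)$ that is heavy for $\nu=\mu_N$. By Fact~\ref{fact:heavy}, this a.a.s.\ does not happen if $p\le cn^{-1/\mu_N}$ and $c$ is small.
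\end{proof}

We next record some properties of $g$. Put $\Delta(s)=\lfloor s/k\rfloor-k(m-s)$. This is a strictly increasing function, and
\begin{equation}\label{eq:step}
(s+1)g(s+1)=sg(s)+\Delta(s)\qquad(k\le s<m).
\end{equation}
So $g(s+1)$ is a weighted average of $g(s)$ and $\Delta(s)$. In particular, $g(k+1)\le g(k)$, because $\Delta(k)\le0$. Let $x_+=\max\{x,0\}$ and $\phi(x)=\sum_{j\ge1}(x-j)_+$. The formula
\[
g(\sigma)=\frac k\sigma\big(\phi(\sigma/k)+\phi(m+1-\sigma)\big)
\]
extends $g$ to all real $\sigma\ge k$. Between consecutive integers $\sigma g(\sigma)$ is linear, so $g$ is monotone there. For $\sigma\ge m$ the function $g$ is non-decreasing.

The following lemma is the key to the explicit formula. Lower bounds on $e(F_\chi)$ were already the basis of the $0$-statements in~\cite{ADR1,ADR2}. Antoniuk and Reiher~\cite{AR} solved a continuous version of the problem by treating each colour class separately, which we do as well.

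\begin{lemma}\label{lem:edges}
Let $\omega\ge2$, and let $\chi$ be a colouring of $[N]$ such that $F_\chi$ has no clique on $\omega+1$ vertices. Then
\[
e(F_\chi)\ge N\cdot\min\big\{g(s)\colon k<s\le\min\{k\omega,m\}\big\}-qm^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\omega\le m+1$. List a non-empty colour class as $x_1<\dots<x_t$, and extend the list by $x_{i+t}=x_i+N+m$. Define the \emph{gaps} $z_i=x_{i+1}-x_i-1$ and their sums
\[
z_{i,j}=z_i+\dots+z_{i+j-1}=x_{i+j}-x_i-j\qquad(j\ge0).
\]
We write $\sum^*$ for the sum over all colours and all $i\in[t]$. It has $N$ terms, and
\[
{\sum}^*z_i\le Z:=kN+qm .
\]
For $1\le j\le m+1$ let $j\pi_j$ be the number of terms with $z_{i,j}\ge m+1-j$. The other $N-j\pi_j$ terms correspond exactly to the edges $x_ix_{i+j}$ of $F_\chi$. Hence
\[
e(F_\chi)=\sum_{j=1}^{m+1}(N-j\pi_j),\qquad j\pi_j\le N,\qquad \pi_\omega=N/\omega .
\]

We claim that
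\begin{equation}\label{eq:key}
\sum_{j<J}\pi_j+(m+1-J)\pi_J\le Z\qquad\text{for all }J\in[m+1].
\end{equation}
For $u\ge0$ let $\Phi(j,u)=\frac1j\sum^*\min\{z_{i,j},u\}$. Since $z\mapsto\min\{z,u\}$ is concave,
\[
\min\{z_{i,j+1},u\}+\min\{z_{i+1,j-1},u\}\le\min\{z_{i,j},u\}+\min\{z_{i+1,j},u\}.
\]
Summing over $i$ and the colours shows that $\sum^*\min\{z_{i,j},u\}$ is a concave function of $j\ge0$. It vanishes at $j=0$, and therefore $\Phi(j+1,u)\le\Phi(j,u)$. (This is the argument behind Han's entropy inequality~\cite{Han}.) For $j\le m$ it follows that
\[
\Phi(j,m+1-j)=\pi_j+\Phi(j,m-j)\ge\pi_j+\Phi(j+1,m-j).
\]
Together with $\Phi(1,m)\le Z$ and $\Phi(J,m+1-J)\ge(m+1-J)\pi_J$, this proves~\eqref{eq:key}.

Now choose $J$ so that $M:=\pi_J$ is as large as possible, and put $b=N/M$. Then $J\le b\le\omega$. The numbers $\delta_j=M-\pi_j$ lie in $[0,M]$, and~\eqref{eq:key} says that $\sum_{j<J}\delta_j\ge mM-Z$. Thus, for every $i\ge1$,
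\begin{equation}\label{eq:tail}
\sum_{i\le j\le b}\delta_j\ge\big((m+1-i)M-Z\big)_+ .
\end{equation}
Summing over $i$ gives $\sum_{j\le b}j\delta_j\ge M\phi(m+1-Z/M)$. We have $Z/M=kb+qm/M$, and the slope of $\phi$ on $(-\infty,m+1]$ is at most $m$. Consequently,
\begin{equation}\label{eq:final}
\begin{split}
e(F_\chi)&\ge\sum_{j\le b}(N-j\pi_j)=M\phi(b)+\sum_{j\le b}j\delta_j\\
&\ge M\phi(b)+M\phi(m+1-kb)-qm^2=Ng(kb)-qm^2 .
\end{split}
\end{equation}
As $k\le kb\le k\omega$, the monotonicity properties of $g$ complete the proof.
\end{proof}

\begin{cor}\label{cor:lower}
We have $\mu_{k,m}\ge\gamma_{k,m}$. If every $s$ attaining the minimum in~\eqref{eq:gamma} satisfies $g(s)\le\frac12\lceil s/k\rceil$, then $\mu_N\ge\gamma_{k,m}$ for all large $N$.
\end{cor}

\begin{proof}
Let $\chi$ be a colouring of $[N]$, where $N\ge k+2$, and let $\omega\ge2$ be the clique number of $F_\chi$. If $\omega\ge2\gamma_{k,m}$, then $d^*(F_\chi)\ge\omega/2\ge\gamma_{k,m}$. Otherwise every $s$ with $k<s\le\min\{k\omega,m\}$ has $\frac12\lceil s/k\rceil<\gamma_{k,m}$, and hence $g(s)\ge\gamma_{k,m}$. Under the additional hypothesis the last inequality is strict. Both assertions now follow from Lemma~\ref{lem:edges} and $d^*(F_\chi)\ge e(F_\chi)/N$.
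\end{proof}

\section{Braids with unequal cliques}

In this section we prove Theorems~\ref{thm:formula} and~\ref{thm:fail} and Corollary~\ref{cor:main}, assuming Theorem~\ref{thm:main}. With an integer $k<s\le m$ we associate
\[
r=m-s,\qquad\ell=\lceil s/k\rceil,\qquad\theta=\ell-s/k\in\{0,\tfrac1k,\dots,1-\tfrac1k\}.
\]
The sum $\sum_{i<s}\lfloor i/k\rfloor$ counts the edges in $k\theta$ cliques of order $\ell-1$ and $k(1-\theta)$ cliques of order $\ell$. Hence $g(s)\ge\ell/2-1$, and
\begin{equation}\label{eq:id}
\frac{2s}k\Big(g(s)-\frac\ell2\Big)=r(r+1)-\ell-\theta(\ell-2).
\end{equation}

\subsection{The construction}
Split the positive integers into the \emph{blocks}
\[
B_i=\big(\lfloor(i-1)s/k\rfloor,\ \lfloor is/k\rfloor\big],\qquad i\ge1,
\]
and let $\chi_s$ give $B_i$ the colour $i$ modulo $q$. Each block has $\ell-1$ or $\ell$ elements. Consecutive blocks of one colour are separated by exactly $s$ positions. For $\theta=0$ the colour classes are the braids of~\cite{ADRRS}.

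Since $|B_{i+q}|=|B_{i+1}|$, any $t$ consecutive blocks of one colour have at most $ts/k+1-1/k$ elements in total. So at least
\begin{equation}\label{eq:small}
t\theta-1+1/k
\end{equation}
of them have size $\ell-1$.

\begin{lemma}\label{lem:braid}
Let $\nu\ge\max\{g(s),\ell/2\}$, and assume one of the following:

{\rm(i)} $\theta=0$ or $r=0$;

{\rm(ii)} $2kr\le\ell$, $\ \nu\le\ell-1$, and $\ 2\nu-\ell\ge1-\theta-1/k$.

\noindent Then $\mu_N\le\nu$ for all $N$. If $\nu>\ell/2$, then $\mu_N<\nu$ for all $N$.
\end{lemma}

\begin{proof}
The maximum defining $d^*$ is attained by a connected subgraph. So let $S$ be a set of at least two positions that induces a connected subgraph of $F_{\chi_s}$. We must show that
\[
E:=e(S)-\nu(|S|-1)\le0,
\]
with strict inequality if $\nu>\ell/2$.

Call a block containing the most elements of $S$ the \emph{root}, and let $y_0$ be that number of elements. If an edge has an end to the right of the root, charge it to its right end. Charge every other edge not inside the root to its left end. Consider the $j$-th element of $S$ in some block. If all its left neighbours in $S$ lie in that block, there are at most $j-1$ of them. Otherwise, $s$ of the $m$ preceding positions have other colours, and so there are at most $r$. The same holds with left and right exchanged. Therefore
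\begin{equation}\label{eq:E}
E\le(y_0-1)\Big(\frac{y_0}2-\nu\Big)+\sum_{B}\psi(|S\cap B|),\qquad\psi(y)=\sum_{j=1}^y\max\{j-1,r\}-\nu y,
\end{equation}
where $B$ runs over the blocks other than the root. The function $\psi$ is convex, and $\psi(0)=0$. Moreover, $\psi(y)\le\binom y2+\binom{r+1}2-\nu y$, with equality for $y\ge r$.

Suppose first that $\psi(y_0)\le0$. Then all terms in~\eqref{eq:E} are non-positive, so $E\le0$. Let $\nu>\ell/2\ge1$. If $y_0\ge2$, the first term is negative. If $y_0=1$, then $r\le\nu$, and counting left neighbours gives $e(S)\le1+r(|S|-2)<\nu(|S|-1)$. This settles case (i), because there $\psi(\ell)\le0$ and hence $\psi(y_0)\le0$.

Now assume (ii) with $\theta>0$ and $r>0$. Put $x=\nu-\ell/2$ and $D=\ell-1-\nu\ge0$. The inequality $g(s)\le\nu$ means that $\theta\psi(\ell-1)+(1-\theta)\psi(\ell)\le0$. As $\psi(\ell)-\psi(\ell-1)=D$, we get
\[
\psi(\ell)\le\theta D\qquad\text{and}\qquad\psi(\ell-1)\le\theta D-D .
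\]
Also $\psi(1)=r-\nu\le\theta D-D$, because
\[
\nu-D+\theta D\ge1+2x+\frac{\ell/2-1-x}k\ge\frac\ell{2k}\ge r .
\]
By convexity, $\psi(y)\le\theta D-D\le0$ for $1\le y\le\ell-1$. By the previous paragraph we may therefore assume that $y_0=\ell$.

Since $m\le2s$, no edge skips a block of its colour. Thus the blocks met by $S$ are consecutive among the blocks of that colour. If there are $t$ of them, then~\eqref{eq:small} and~\eqref{eq:E} give
\[
E\le-(\ell-1)x+(t-1)\theta D-\Big(t\theta-1+\frac1k\Big)D=-(\ell-1)x+\Big(1-\theta-\frac1k\Big)D .
\]
Finally, $1-\theta-1/k\le2x$ and $2D\le\ell-2$, so $E\le-x$.
\end{proof}

\subsection{The formula}
The following computation explains the value of $m_+(k)$.

\begin{claim}\label{cl:large}
Suppose that $g(s)\le g(s-1)$ and $g(s)\le\ell/2+x$, where $x\ge0$ and $2x+\theta\le1-1/k$. Then $m\le m_+(k)+1$, and $m\le m_+(k)$ if $\theta>0$.
\end{claim}

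\begin{proof}
By~\eqref{eq:step} we have $\ell-1-k(r+1)=\Delta(s-1)\le g(s)\le\ell/2+x$. As $2x<1$, this gives $\ell\le2k(r+1)+2$. By~\eqref{eq:id},
\[
r(r+1)\le(1+\theta+2x)\ell\le(2-1/k)\ell<(4k-2)(r+1)+4 .
\]
Hence $r\le4k-2$ and $\ell\le8k^2-2k+2$. Substitute these bounds into $m=k\ell-k\theta+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $\gamma=\gamma_{k,m}$. Let $\ell$ be the least value of $\lceil s/k\rceil$ among the minimisers in~\eqref{eq:gamma}. Among all $s\le m$ with $\lceil s/k\rceil=\ell$, take the largest one that minimises $g$. Then $\gamma=\max\{g(s),\ell/2\}$.

Suppose that Lemma~\ref{lem:braid} applies with $\nu=\gamma$, either to $s$ or to another integer with the same value of $\ell$. Then $\mu_{k,m}=\gamma$ by Corollary~\ref{cor:lower}. If $\gamma>\ell/2$, the lemma gives $\mu_N<\gamma$ for all $N$. If $\gamma=\ell/2$, the corollary gives $\mu_N=\gamma$ for large $N$. In view of Theorem~\ref{thm:main}, all assertions then hold.

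We may thus assume that $\theta>0$ and $r>0$, and in particular that $k\ge2$. By the choice of $s$ we have $g(s+1)>g(s)$, so
\[
\ell-1-kr=\Delta(s)>g(s)\ge\ell/2-1 .
\]
Hence $2kr\le\ell$, $\ell\ge4$, and $\gamma\le\ell-1$. Put $x=\gamma-\ell/2$. Condition (ii) of the lemma holds with $\nu=\gamma$ unless
\begin{equation}\label{eq:bad}
2x<1-\theta-1/k .
\end{equation}
So assume~\eqref{eq:bad}, which forces $k\ge3$. The lemma then applies with $\nu=(\ell+1-\theta-1/k)/2$, and it yields $\mu_{k,m}<\gamma+\frac12$.

We have $g(s-1)\ge g(s)$. This follows from the choice of $s$ if $\lceil(s-1)/k\rceil=\ell$, and from the minimality of $\ell$ otherwise. So $m\le m_+(k)$ by Claim~\ref{cl:large}.

It remains to deal with small $m$. Let $s'$ be the largest integer in $[s,\min\{k\ell,m\}]$ with $g(s')\le\gamma$. If $s'\in\{k\ell,m\}$, then case (i) of the lemma applies to $s'$ and we are done. Otherwise we show that $m\ge m_-(k)$. Indeed, now $\Delta(s')>g(s'+1)>\gamma\ge\ell/2$. Put $r'=m-s'$ and $\theta'=\ell-(s'+1)/k$. Using~\eqref{eq:id} for $s'+1$, we obtain
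\[
\ell\ge2kr'+3\qquad\text{and}\qquad r'(r'-1)-\ell>\theta'(\ell-2)\ge0 .
\]
It follows that $r'\ge2k+2$ and $\ell\ge4k^2+4k+3$. If the last inequality is strict, then $m\ge k(\ell-1)+1+r'>m_-(k)$. If it is an equality, then $r'=2k+2$ and $2k-1>\theta'(2k+1)^2$. In that case $\theta'=0$ and $m=k\ell-1+r'=m_-(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Let $s$ minimise $g$ over the integers in $(k,m]$. Claim~\ref{cl:large} with $x=0$ shows that $g(s)>\ell/2$. So $\gamma_{k,m}=g(s)$, and Theorem~\ref{thm:formula} gives an over-threshold.

(ii) Let $k=2$. For $m=19$ we have $g(16)=17/4>4$. Smaller $s$ are worse by~\eqref{eq:step}, as $\Delta(15)<0$, and larger $s$ have $\frac12\lceil s/2\rceil\ge9/2$. For $m=59$ we have $\Delta(52)=12<g(53)=718/53<14=\Delta(53)$. Thus $s=53$ minimises $g$, and $g(53)>27/2$.
\end{proof}

\subsection{Failure of the formula}
We show that a colouring attaining $\gamma_{k,m}$ would have to look like $\chi_s$, and that such a colouring is too dense locally.

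\begin{proof}[Proof of Theorem~\ref{thm:fail}]
We have $m=s+r$ with $s=k\ell-1$, where $r$, $\ell$, and $Q=r(r+1)-\ell$ are given by the following table.
\[
\begin{array}{c|ccccc}
m&r&\ell&Q&\Delta(s-1)-\ell/2&\Delta(s)-\ell/2\\ \hline
m_-(k)&2k+2&4k^2+4k+3&6k+3&1/2-k&1/2\\
m_+(k)&4k-2&8k^2-2k+2&8k^2-10k&0&k
\end{array}
\]
By~\eqref{eq:id}, the number $x=g(s)-\ell/2$ satisfies $2x=(kQ-\ell+2)/(k\ell-1)$. In both cases $0<x<\frac12$, and so $\Delta(s-1)<g(s)<\Delta(s)$. By~\eqref{eq:step}, $s$ is the unique minimiser of $g$, and $\gamma:=\gamma_{k,m}=g(s)$.

Consider $k-1$ intervals of length $\ell$ and of one colour, where consecutive intervals are separated by $s$ positions. They have $v=(k-1)\ell$ elements and span at least $e=(k-1)\binom\ell2+(k-2)\binom{r+1}2$ edges. We have
\[
2\big(e-\gamma(v-1)\big)=(k-2)Q-2x\big((k-1)\ell-1\big)>(k-2)Q-\frac{k-1}k(kQ-\ell+2).
\]
The right-hand side equals $\big((k-1)(\ell-2)-kQ\big)/k$, which is positive in both cases for $k\ge3$. So this configuration is \emph{forbidden} in any colouring with $d^*(F_\chi)\le\gamma$.

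Suppose that for every $N$ there is such a colouring $\chi$ of $[N]$. Then $e(F_\chi)\le\gamma N$, and $F_\chi$ has no clique on $\ell+1$ vertices. We use the notation from the proof of Lemma~\ref{lem:edges}, with $\omega=\ell$. Implicit constants depend only on $k$.

By~\eqref{eq:final} we have $g(kb)\le g(s)+qm^2/N$. The one-sided derivatives of $g$ at its unique minimiser $s$ are non-zero. Hence $kb=s+O(1/N)$, and so $sM=Z+O(1)$ and $b\ge r+1$ for large $N$. Since $g(kb)\ge\gamma$, the total loss in the inequalities~\eqref{eq:tail} is at most $qm^2$. For $i=r+1$ this gives $\delta_{r+1}=O(1)$, that is, $s\pi_{r+1}=Z+O(1)$. Now $\sum^*z_{i,r+1}\le(r+1)Z$, and $(r+1)\pi_{r+1}$ terms of this sum are at least $s$. Therefore all but $O(1)$ of the terms are equal to $0$ or $s$.

Discard the gaps that occur in an exceptional term, as well as the last gap $z_t$ of each colour. The remaining $N-O(1)$ gaps form $O(1)$ runs, in which any $r+1$ consecutive gaps add up to $0$ or $s$. Put
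\[
\kappa=\frac s{\ell-1/(k-1)}>k .
\]
We claim that a run of $N'$ gaps has sum at least $\kappa N'-O(1)$. If no $r+1$ consecutive gaps of the run vanish, this follows from $s/(r+1)\ge\kappa$. Otherwise, as $z_{i+r+1}\equiv z_i\pmod s$ along the run, all its gaps are divisible by $s$, and so they are equal to $0$ or $s$. The run then describes monochromatic intervals of length at most $\ell$, separated by gaps of size $s$. The forbidden configuration does not occur, so among any $k-1$ consecutive intervals one is shorter than $\ell$. This proves the claim.

Altogether $kN+qm\ge\sum^*z_i\ge\kappa N-O(1)$, which is false for large $N$.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}(a)}\label{sec:outline}

We use the absorption scheme of~\cite{DRRS,ADRRS}, with its four lemmas. The difference is that we have to follow an optimal colouring about which nothing is known. We take bichromatic edges from $G$ and monochromatic edges from $G(n,p)$. At certain junctions we cut the colour classes, one after another, by taking a few monochromatic edges from $G$ as well.

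Fix $\eps\in(0,1)$ and put
\[
h=q(2^q+2),\quad w=m(h-k),\quad N_0=(q^w+1)(w+2m),\quad t=\lceil2w\eps^{-q}\rceil,\quad\xi=2^{-qt-1}\eps^q .
\]
From now on $G$ is a graph on a set $V$ of $n$ vertices, where $n$ is large and $\delta(G)\ge(\frac kq+\eps)n$, and $H=G\cup G(n,p)$. Any $q$ vertices have at least $\eps n$ common neighbours in $G$. We regard colourings as words over the alphabet $[q]$.

Let $W$ be a word of length $w$. For a position $u\in[w]$ let $\iota(u)\in[h]$ be the unique integer with
\[
\lceil u/m\rceil\le\iota(u)\le\lceil u/m\rceil+k\qquad\text{and}\qquad\iota(u)\equiv W(u)\pmod q .
\]
Then
\begin{equation}\label{eq:iota}
|u-u'|\le m\quad\text{implies}\quad|\iota(u)-\iota(u')|\le q,
\end{equation}
and $1\le|\iota(u)-\iota(u')|\le k$ if, in addition, the colours of $u$ and $u'$ differ. Split $[w]$ into
\[
W^-=\{u\colon\iota(u)\le q\},\qquad W^0=\{u\colon q<\iota(u)\le h-q\},\qquad W^+=\{u\colon\iota(u)>h-q\}.
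\]
The first $m$ positions lie in $W^-$, and the last $m$ lie in $W^+$. By~\eqref{eq:iota}, the sets $W^-$ and $W^+$ are at distance greater than $m$.

The next notion is adapted from the connectable tuples of~\cite{ADRRS}.

\begin{dfn}
A tuple $(X_1,\dots,X_q)$ of subsets of $V$ is \emph{right-connectable} if $G$ has at least $\xi n^q$ ordered cliques $(y_1,\dots,y_q)$ such that $X_a\subseteq N_G(y_b)$ whenever $b\le a$. It is \emph{left-connectable} if the same holds with $b\ge a$ in place of $b\le a$.
\end{dfn}

\begin{dfn}
For a word $U$, let $P_U$ be the set of positions in $WUW$ that consists of $W^+$ in the first copy of $W$, all of $U$, and $W^-$ in the second copy. Let $f\colon P_U\to V$ be an injection. Its \emph{left end} is the tuple $(X_1,\dots,X_q)$, where $X_a$ is the image of the positions of colour $a$ in $W^+$. Its \emph{right end} is defined in the same way from $W^-$.

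We call $f$ a \emph{$U$-piece} if its left end is left-connectable, its right end is right-connectable, and it maps any two positions at distance at most $m$ to adjacent vertices of $H$. A piece \emph{absorbs} a vertex $v$ if its image lies in $N_G(v)$.

A \emph{link} from a piece $f$ to a piece $f'$ is an injection $W^0\to V$ with the following property. When it is extended to $[w]$ by $f$ on $W^-$ and by $f'$ on $W^+$, any two positions at distance at most $m$ are mapped to adjacent vertices of $H$.
\end{dfn}

Suppose that $f_i$ is a $U_i$-piece for $i=1,\dots,j$, where $j\ge2$, and that there is a link from each $f_i$ to the cyclically next piece. If all images are disjoint, they form an $m$-cycle in $H$. Indeed, in the cyclic word $U_1WU_2W\cdots U_jW$ any two positions at distance at most $m$ lie in one copy of $W$ or in one of the sets $P_{U_i}$.

In the following four lemmas $W$ and $U$ are fixed words, $\nu\ge1$ satisfies $d^*(F_{WUW})\le\nu$, and $p\ge Cn^{-1/\nu}$. The constant $C$ is sufficiently large in terms of all other constants and the words. The constants $\kappa_0$, $\sigma$, and $\zeta$ provided by the lemmas do not depend on $W$, $U$, or $\nu$. In the first two lemmas the pieces may belong to arbitrary words $U$. All probability estimates are uniform in $G$.

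\begin{lemma}[Connecting Lemma]\label{lem:con}
There is $\kappa_0>0$ such that a.a.s.\ the following holds. For any pieces $f,f'$ and any $Z\subseteq V$ with $|Z|\le\kappa_0n$ there is a link from $f$ to $f'$ that avoids $Z$.
\end{lemma}

\begin{lemma}[Reservoir Lemma]\label{lem:res}
For every $\zeta\in(0,1)$ there are $\sigma>0$ and a set $R\subseteq V$ with $|R|\le\zeta n/2$ such that a.a.s.\ the following holds. For any pieces $f,f'$ and any $Z\subseteq V$ with $|Z|\le\sigma n$ there is a link from $f$ to $f'$ inside $R\setminus Z$.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
For every $\kappa\in(0,1)$ there is $\zeta\in(0,\kappa)$ such that, if $WUW$ has length at most $N_0$, a.a.s.\ the following holds. For every $R\subseteq V$ with $|R|\le\zeta n$ there is a family $\cA$ of at most $\kappa n$ disjoint $U$-pieces avoiding $R$ such that any at most $\zeta n$ vertices can be assigned to distinct members of $\cA$ that absorb them.
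\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:cov}
For every $\zeta>0$ a.a.s.\ the following holds. For every $Q\subseteq V$ with $|Q|\le\eps n/2$ there are disjoint $U$-pieces in $V\setminus Q$ that cover all but at most $\zeta n/2$ vertices of $V\setminus Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $\kappa_0$ from Lemma~\ref{lem:con}, and let
\[
\kappa=\min\{\kappa_0,\eps/2\}/(N_0+w+1).
\]
Lemma~\ref{lem:abs} gives $\zeta$, and then Lemma~\ref{lem:res} gives $\sigma$. Put $M=\lceil2w/\sigma\rceil$ and $N=(q^w+1)(N_0+M)$. Let $\chi$ be a word of length $N$ with $d^*(F_\chi)=\mu_N$.

Every word of length $N_0$ splits into $q^w+1$ parts of length $w+2m$, and two of these begin with the same $w$ letters. So it has a factor $WU_0W$ with $|W|=w$ and $|U_0|\ge2m$. Split $\chi$ into $q^w+1$ parts of length $N_0+M$, and find such a factor within the first $N_0$ letters of each part. Two parts yield the same $W$. Hence $\chi$ has factors $WU_0W$ and $WU_1W$ with
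\[
|U_0|\ge2m,\qquad|WU_0W|\le N_0,\qquad|U_1|\ge M .
\]
We apply the four lemmas with $\nu=\mu_N$, using $U_0$ in Lemma~\ref{lem:abs} and $U_1$ in Lemma~\ref{lem:cov}. Suppose that $H$ satisfies their conclusions.

Take the reservoir $R$ and a family $\cA$ of $U_0$-pieces avoiding it. Join the members of $\cA$ in a row by Lemma~\ref{lem:con}, each time avoiding $R$ and all vertices used so far. This is possible, because $R$, the pieces, and the links together form a set $Q$ with
\[
|Q|\le(N_0+w+1)\kappa n=\min\{\kappa_0,\eps/2\}\,n .
\]
Lemma~\ref{lem:cov} gives a family $\cP$ of at most $n/M$ disjoint $U_1$-pieces that miss at most $\zeta n/2$ vertices of $V\setminus Q$. Since $w(|\cP|+1)\le\sigma n$, Lemma~\ref{lem:res} supplies $|\cP|+1$ disjoint links in $R$ that join the row and the members of $\cP$ into one $m$-cycle.

At most $|R|+\zeta n/2\le\zeta n$ vertices remain uncovered. Assign them to distinct members of $\cA$ that absorb them, and insert each one after the $m$-th position of $U_0$ in its piece. An inserted vertex is adjacent to the $m$ vertices on either side of it, and no two old vertices come closer. We have thus obtained a spanning $m$-cycle.
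\end{proof}

\section{Preliminaries}

\subsection{Dense graphs}
A \emph{$k$-walk} is a sequence of vertices in which any $k+1$ consecutive terms form a clique of order $k+1$. We use \cite[Lemma~4.1]{DRRS}.

\begin{lemma}[\cite{DRRS}]\label{lem:walk}
There is $\rho=\rho(k,\eps)>0$ such that any two disjoint ordered $k$-cliques of $G$ are joined by at least $\rho n^{h-4q}$ $k$-walks with $h-4q=q(2^q-2)$ internal vertices.
\end{lemma}

The next statement is a standard consequence of the regularity method.

\begin{lemma}\label{lem:reg}
For every $\eta>0$ there is $\tau>0$ such that for every $Q\subseteq V$ with $|Q|\le\eps n/2$ there are disjoint sets $V^i_a\subseteq V\setminus Q$, where $i\in[T]$, $a\in[q]$, and $T\le1/\tau$, with the following properties. The sets have equal size and cover all but at most $\eta n$ vertices of $V\setminus Q$. Whenever $Y_a\subseteq V_a^i$ and $|Y_a|\ge\eta|V_a^i|$ for all $a\in[q]$, the product $Y_1\times\dots\times Y_q$ contains at least $\tau n^q$ cliques of $G$.
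\end{lemma}

\begin{proof}
The graph $G-Q$ has minimum degree at least $(\frac kq+\frac\eps2)|V\setminus Q|$. Apply the degree form of the Regularity Lemma~\cite{Sz,KS} to it, with density parameter $\eps/6$, with many clusters, and with a regularity parameter much smaller than $\eps$ and $\eta$. The reduced graph has relative minimum degree at least $k/q$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, disjoint copies of $K_q$ cover all but fewer than $q$ of its vertices. The clusters of these copies are the sets $V_a^i$, and the last property follows from the counting lemma.
\end{proof}

\subsection{Arrays}
We need the usual supersaturation statement for complete partite hypergraphs.

\begin{fact}\label{fact:box}
Let $\cF\subseteq V^j$ with $|\cF|\ge dn^j$, and let $T\ge1$. For at least a $d^{T^j}$ fraction of the arrays $(v_{a,i})\in V^{[j]\times[T]}$ we have $(v_{1,i_1},\dots,v_{j,i_j})\in\cF$ for all $i_1,\dots,i_j\in[T]$.
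\end{fact}

\begin{proof}
Let $A\subseteq V\times B$ have density $d$, and let $d_y$ be the density of its fibre over $y\in B$. The tuples $(x_1,\dots,x_T,y)$ with $(x_i,y)\in A$ for all $i$ have density $\EE_y\, d_y^T\ge d^T$. Apply this to each of the $j$ coordinates in turn.
\end{proof}

\subsection{Connectable ends}
The following is a version of the interlacing proposition of~\cite{ADRRS}.

\begin{lemma}\label{lem:ends}
Any $t$-element sets $Y_1,\dots,Y_q\subseteq V$ have $w$-element subsets $X_a\subseteq Y_a$ that form a right-connectable tuple. The same holds for left-connectable tuples.
\end{lemma}

\begin{proof}
For an ordered clique $y=(y_1,\dots,y_q)$, let $Y_a(y)$ be the set of common neighbours of $y_1,\dots,y_a$ in $Y_a$. Each $(x_1,\dots,x_q)\in\prod_aY_a$ lies in $\prod_aY_a(y)$ for at least $(\eps n)^q$ cliques $y$. Indeed, we can choose $y_1,\dots,y_q$ in turn, taking for $y_b$ any common neighbour of $y_1,\dots,y_{b-1},x_b,\dots,x_q$.

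By averaging, at least $\eps^qn^q/2$ cliques $y$ satisfy $\prod_a|Y_a(y)|\ge\eps^qt^q/2$, and hence $|Y_a(y)|\ge w$ for all $a$. At least $\xi n^q$ of them have the same tuple $(Y_1(y),\dots,Y_q(y))$, and we take the sets $X_a$ inside it. Reversing the order of the indices gives the second statement.
\end{proof}

Call an injection $P_U\to V$ a \emph{candidate} if its left end is left-connectable, its right end is right-connectable, and it maps positions of different colours to adjacent vertices of $G$. A candidate is a $U$-piece as soon as it maps the edges of $F_{WUW}[P_U]$ into $G(n,p)$.

\begin{lemma}\label{lem:cand}
For every $\tau>0$ there is $\tau'>0$, depending only on $\eps$, $\tau$, and $|U|$, with the following property. If $V_1,\dots,V_q\subseteq V$ and $V_1\times\dots\times V_q$ contains at least $\tau n^q$ cliques of $G$, then at least $\tau'n^{|P_U|}$ candidates map, for each $a$, the positions of colour $a$ into $V_a$.
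\end{lemma}

\begin{proof}
Let $T=2t+|U|$. By Fact~\ref{fact:box} there are at least $\frac12\tau^{T^q}n^{qT}$ arrays with $q$ rows and $T$ columns whose entries are distinct, whose $a$-th row lies in $V_a$, and in which entries from different rows are adjacent in $G$. Each of them yields a candidate that sends colour $a$ into row $a$. To see this, find the left end in the first $t$ columns and the right end in the next $t$ columns by Lemma~\ref{lem:ends}, and use the remaining columns for $U$. Each candidate comes from at most $(qT)^{|P_U|}n^{qT-|P_U|}$ arrays.
\end{proof}

\section{Connecting and reservoir}

\begin{proof}[Proof of Lemmas~\ref{lem:con} and~\ref{lem:res}]
Let $X$ be a right-connectable tuple and $X'$ a left-connectable tuple, both consisting of sets of size at most $w$. There are $n^{O(1)}$ such pairs. Choose disjoint cliques $y$ and $y'$ that witness the connectability of $X$ and $X'$, and apply Lemma~\ref{lem:walk} to $(y_2,\dots,y_q)$ and $(y_1',\dots,y_k')$. We obtain at least $\frac12\xi^2\rho n^{h-2q}$ $k$-walks $(v_{q+1},\dots,v_{h-q})$ such that
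\[
X_a\subseteq N_G(v_{q+b})\ \text{ for }b\le a,\qquad X'_a\subseteq N_G(v_{h-2q+b})\ \text{ for }b\ge a\qquad(a,b\in[q]).
\]
Apply Fact~\ref{fact:box} with $T=w$ to this family of walks. To each resulting array $(v_{i,u})$ assign the map $u\mapsto v_{\iota(u),u}$ on $W^0$. For a uniformly random array this map is uniformly distributed. So the injective maps obtained form a family $\cF(X,X')$ of size at least $\alpha n^{|W^0|}$, where
\[
\alpha=\tfrac12\big(\tfrac12\xi^2\rho\big)^{w^{h-2q}}.
\]

Let $f$ be a piece with right end $X$, and let $f'$ be a piece with left end $X'$. We claim that a member of $\cF(X,X')$ that maps $F_W[W^0]$ into $G(n,p)$ is a link from $f$ to $f'$. Let $u,u'\in[w]$ be at distance at most $m$. If both lie in $W^-$ or both lie in $W^+$, the required edge belongs to $f$ or $f'$. If both lie in $W^0$, it comes from $G(n,p)$ when their colours agree, and from the $k$-walk when they differ. If $u\in W^-$ has colour $a$ and $u'\in W^0$, then $\iota(u)=a$, and~\eqref{eq:iota} gives $\iota(u')=q+b$ with $b\le a$. So the edge belongs to $G$. The case $u\in W^+$ is symmetric, and the claim follows.

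At most $w|Z|n^{|W^0|-1}$ members of $\cF(X,X')$ meet a given set $Z$. For $|Z|\le\kappa_0n$, where $\kappa_0=\alpha/(2w)$, at least $\frac12\alpha n^{|W^0|}$ members remain. Lemma~\ref{lem:janson}, applied to all triples $(X,X',Z)$, proves Lemma~\ref{lem:con}.

For Lemma~\ref{lem:res}, put each vertex into $R$ independently with probability $\zeta/4$, and let $\alpha'=\frac12\alpha(\zeta/4)^w$. The expected number of members of $\cF(X,X')$ inside $R$ is at least $2\alpha'n^{|W^0|}$, and a single vertex changes this number by at most $wn^{|W^0|-1}$. By the bounded differences inequality~\cite{McD} and the union bound, we can fix $R$ with $|R|\le\zeta n/2$ such that every family $\cF(X,X')$ has at least $\alpha'n^{|W^0|}$ members inside $R$. Now take $\sigma=\alpha'/(2w)$ and conclude as before.
\end{proof}

\section{Absorbing and covering}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Every neighbourhood $N_G(v)$ contains at least $(\eps n)^q$ ordered $q$-cliques, as one sees by choosing their vertices in turn. By Lemma~\ref{lem:cand} there is $\beta\in(0,1)$, depending only on $\eps$ and $N_0$, such that each $N_G(v)$ contains the images of at least $\beta n^{|P_U|}$ candidates. Choose $\zeta\in(0,\kappa)$ so small that
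\[
40\beta^{-2}\sqrt\zeta\le\kappa\qquad\text{and}\qquad\zeta+40N_0\beta^{-2}\sqrt\zeta\le\beta/(4N_0).
\]

Let $\emptyset\ne Y\subseteq V$. By averaging, at least $\frac12\beta n^{|P_U|}$ candidates lie in $N_G(v)$ for at least $\beta|Y|/2$ vertices $v\in Y$. If $|Z|\le\beta n/(4N_0)$, then at least $\frac14\beta n^{|P_U|}$ of them avoid $Z$. By Lemma~\ref{lem:janson}, a.a.s.\ for all such $Y$ and $Z$ there is a $U$-piece that avoids $Z$ and absorbs at least $\beta|Y|/2$ vertices of $Y$.

We build $\cA$ in stages, starting with $Y_0=V$ and stopping when $Y_j=\emptyset$. In stage $j$ let
\[
a_j=\min\{|Y_j|,\lfloor\zeta n\rfloor\}\qquad\text{and}\qquad t_j=\lceil4a_j/\beta\rceil\le5a_j/\beta .
\]
Choose $t_j$ pieces, disjoint from $R$, from each other, and from all earlier pieces, each of which absorbs at least $\beta|Y_j|/2$ vertices of $Y_j$. By double counting, at least $\beta|Y_j|/4$ vertices of $Y_j$ are absorbed by at least $\beta t_j/4\ge a_j$ of these pieces. Remove those vertices from $Y_j$ to get $Y_{j+1}$.

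Since $|Y_j|\le(1-\beta/4)^jn$, we have $a_j\le\sqrt{\zeta n|Y_j|}\le(1-\beta/8)^j\sqrt\zeta\,n$. So the total number of pieces never exceeds $40\beta^{-2}\sqrt\zeta\,n\le\kappa n$. By the choice of $\zeta$, the set to be avoided always has at most $\beta n/(4N_0)$ vertices, and the process can be completed.

Finally, a set of at most $\zeta n$ vertices has at most $a_j$ elements in $Y_j\setminus Y_{j+1}$. These can be assigned greedily to distinct pieces from stage $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $\eta=\zeta/5$, and take $\tau$ from Lemma~\ref{lem:reg}. There are at most $2^{qn}$ tuples $(Y_1,\dots,Y_q)$ of subsets of $V$. By Lemmas~\ref{lem:cand} and~\ref{lem:janson}, a.a.s.\ every such tuple whose product contains at least $\tau n^q$ cliques admits a $U$-piece that maps colour $a$ into $Y_a$ for all $a$.

Given $Q$, take the sets $V_a^i$ from Lemma~\ref{lem:reg}, and treat each $i$ separately. In one \emph{round} we remove $q$ disjoint pieces, the $j$-th of which maps colour $a$ into $V^i_{a+j}$, with indices taken modulo $q$. A round uses exactly $|P_U|$ vertices from each of $V_1^i,\dots,V_q^i$. It can be carried out as long as each of these sets has at least $\eta|V_a^i|+|P_U|$ unused vertices. When no round is possible for any $i$, at most $2\eta n+qT|P_U|\le\zeta n/2$ vertices of $V\setminus Q$ are uncovered.
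\end{proof}

\section{Concluding remarks}\label{sec:rem}

The restriction of $\chi_s$ to $[N]$ has at most $g(s)N+O(1)$ monochromatic edges, because at most $\binom{r+1}2$ edges of a colour pass over each gap between its blocks. Together with Lemma~\ref{lem:edges}, this shows that the least number of monochromatic edges in a $(k+1)$-coloured $m$-path on $N$ vertices is
\[
N\min_{k<s\le m}g(s)+O(1).
\]
This determines the constant $\alpha(k,m)$ considered in~\cite{AR} for all $m>k\ge1$.

Next we compare Corollary~\ref{cor:main}(i) with the bounds of~\cite{ADR2}. For the function $f$ in~\eqref{eq:f} we have
\[
f(x)-f(\lambda)=\frac{(k^2+1)(x-\lambda)^2}{2x}\qquad\text{and}\qquad g(s)=f(s/k)+\frac{k\theta(1-\theta)}{2s}.
\]
Thus $\min g=f(\lambda)$ only if $\lambda$ is an integer. Let $k\ge2$ and let $m$ be large. If the fractional part of $\lambda$ is close to $1/k$, then $2\lambda(g(s)-f(\lambda))$ is close to $(k-1)/k^2$ for $s=k\lfloor\lambda\rfloor+1$. On the other hand, $2\lambda(f(\ell)-f(\lambda))>1$ for every positive integer $\ell$. As $\lambda=(m+\frac12)/\sqrt{k^2+1}+o(1)$ is equidistributed modulo $1$, for a positive proportion of all $m$ the number $\mu_{k,m}$ lies strictly between $f(\lambda)$ and $\min_\ell f(\ell)$.

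For $k\ge3$ and $m_-(k)\le m\le m_+(k)$ we have not found a closed formula for $\mu_{k,m}$. It can, however, be computed to any precision, because
\[
\mu_N\le\mu_{k,m}\le\mu_N+m^3/j\qquad\text{whenever }N\ge(q^j+1)j\text{ and }j\ge2 .
\]
Indeed, an optimal word of length $N$ has a factor $WUW$ with $|W|=j$, and every factor of length $j$ of the periodic word $WUWU\cdots$ occurs in $WUW$. A connected monochromatic subgraph with $v$ vertices can be split into parts that fit into such factors by at most $m(v-1)/j$ cuts, and each cut removes at most $m^2$ edges.

We do not know whether $\mu_{k,m}$ is always rational in this range. For that reason Definition~\ref{def:thr}, unlike the definition in~\cite{ADR2}, allows real exponents. It also remains open how the exponent depends on a fixed $\eps$ in the over-threshold case.

\end{document}
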